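\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wt}{\operatorname{wt}}

\title{Algebraic recurrence of random walks on solvable, linear and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a group is algebraically recurrent if every tail of its trajectory generates the group as a semigroup. We show that otherwise these semigroups have an empty intersection. Algebraic recurrence holds for all symmetric walks on finitely generated solvable groups of finite Hirsch length. Under a first moment condition, it fails on non-elementary hyperbolic groups and on linear groups that are not virtually solvable. On $\Z\wr\Z$, it holds for the simple random walk and fails for another symmetric walk, which is Liouville. These results answer four questions of Benjamini, Finucane and Tessera.
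\end{abstract}

\section{Introduction and main result}

We study random walks on groups through the semigroups generated by their trajectories, a point of view introduced by Benjamini, Finucane and Tessera in \cite{BFT}. Let $G$ be a countable group with identity $e$, let $(\zeta_n,n\geq1)$ be independent random variables with law $\mu$ on $G$, and set $X_n=\zeta_1\cdots\zeta_n$. We call $\mu$ \textit{generating} if its support generates $G$ as a semigroup, and \textit{admissible} if it is generating and symmetric. For $N\geq1$, define
\[
S_N:=\{X_{n_1}X_{n_2}\cdots X_{n_l};\ l\geq1,\ n_1,\dots,n_l\geq N\}.
\]
When $\mu$ is generating, $S_N$ almost surely generates $G$ as a group, since $X_n^{-1}X_{n+1}=\zeta_{n+1}$. The problem is to decide whether inverses are needed.

\begin{definition}[\cite{BFT}]
The pair $(G,\mu)$ is algebraically recurrent (AR for short) if almost surely $S_N=G$ for all $N$. The group $G$ is AR if $(G,\mu)$ is AR for every admissible $\mu$.
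\end{definition}

Recurrent walks are AR, and so are many transient ones. It is shown in \cite{BFT} that finitely generated nilpotent groups are AR, and that a symmetric walk on a polycyclic group is AR provided that it is \textit{Liouville}, meaning that its bounded harmonic functions are constant. By a theorem of Kaimanovich \cite{Kai}, this covers walks with a finite first moment. In the opposite direction, it is shown in \cite{BFT} that free groups of sufficiently large rank are not AR. The following questions are among those raised in Section 4 of \cite{BFT}.
\begin{itemize}
\item[(Q1)] Is the algebraic recurrence of $(G,\mu)$ a property of the group alone?
\item[(Q2)] Does it fail for non-elementary hyperbolic groups?
\item[(Q3)] When it fails, is $\bigcap_N S_N$ almost surely empty? What do the limit sets of the semigroups look like in a free group?
\item[(Q4)] Are Liouville random walks algebraically recurrent?
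\end{itemize}
We know of no later work on them. We answer (Q2) and the first part of (Q3) positively, we bound the dimension of the limit sets, and we answer (Q1) and (Q4) negatively.

The \textit{Hirsch length} $h(G)$ of a solvable group is the sum of the dimensions $\dim_\Q(B\otimes\Q)$ over the factors $B$ of its derived series. That of a virtually solvable group is computed in a solvable subgroup of finite index. An isometric action on a separable geodesic Gromov hyperbolic space is \textit{non-elementary} if two elements act as loxodromic isometries with disjoint pairs of fixed points at infinity. Moments refer to a word length.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group and $\mu$ an admissible measure on $G$.
\begin{itemize}
\item[i)] If $(G,\mu)$ is not AR, then $\bigcap_NS_N=\emptyset$ almost surely.
\item[ii)] If $G$ is virtually solvable of finite Hirsch length, then $(G,\mu)$ is AR.
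\item[iii)] Assume that $\mu$ has a finite first moment. If $G$ has a non-elementary action on a hyperbolic space, or if $G$ is linear over some field and not virtually solvable, then $(G,\mu)$ is not AR.
\item[iv)] On $G=\Z\wr\Z$, the simple random walk is AR. On the same group, there is an admissible measure with finite entropy which is Liouville and not AR.
\end{itemize}
\end{theorem}

Statements ii) and iii) combine into a probabilistic form of the Tits alternative.

\begin{corollary}\label{alternative}
Let $G$ be a finitely generated subgroup of $\mathrm{GL}_d(F)$, where $F$ is a number field or has positive characteristic. Let $\mu$ be admissible with a finite first moment. Then $(G,\mu)$ is AR if and only if $G$ is virtually solvable.
\end{corollary}

The difficulty is that a proper semigroup containing the trajectory may depend on the trajectory. For the groups in ii), we reduce the problem to half-spaces $\{b\geq0\}$, where the cocycle $b$ ranges over finitely many finite-dimensional vector spaces. Convexity then allows us to choose $b$ deterministic, which is incompatible with the symmetry of $\mu$. On $\Z\wr\Z$ there is a continuum of such spaces, and a suitable half-space can be selected once the largest increments of the walk are known. For the groups in iii), we show that $S_N$ sends a base point into a set of small dimension, on which all the $X_n$ with $n\geq N$ are contractions.

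Several of our tools have precedents. Half-spaces of this type appear in Lawson's description \cite{Law} of the maximal subsemigroups of solvable Lie groups, and amenability was used by Morris in \cite{Mor} to obtain a homomorphism from an invariant order. The proof of iii) is a random ping-pong argument. Aoun in \cite{Aoun} uses such an argument for independent walks, whereas here there are infinitely many players and they all come from one trajectory. Walks dominated by their record increment were used by Frisch, Hartman, Tamuz and Vahidi Ferdowsi in \cite{FHTV}. Our treatment of the simple random walk on $\Z\wr\Z$ follows the approach by positive polynomials of Einsiedler, Mouat and Tuncel \cite{EMT}, which Dong \cite{Dong} has applied to subsemigroups of metabelian groups.

Two points remain open. We do not know whether the moment condition in iii) is necessary. Moreover, the second measure in iv) has an infinite support. This is allowed in \cite{BFT}, but we do not settle (Q1) and (Q4) for general groups when only finitely supported measures are considered.

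Section \ref{prelim} contains a zero-one law, which gives Theorem \ref{main}-i), and the known results that we need. Solvable groups are treated in Section \ref{solvable}. In Section \ref{contracting}, we prove a general result on contracting actions (Theorem \ref{thmcontract}), from which we deduce Theorem \ref{main}-iii) and the bound on limit sets (Corollary \ref{limitset}). Section \ref{wreath} is devoted to $\Z\wr\Z$.

\section{Preliminaries}\label{prelim}

\textbf{Notation.} Semigroups are non-empty and need not contain $e$. We write $\vee$ and $\wedge$ for the maximum and the minimum of real numbers. We use twice the following fact of linear programming: if a non-trivial combination with non-negative real coefficients of vectors of $\Q^d$ vanishes, then so does a non-trivial combination with non-negative integer coefficients.

\subsection{A zero-one law}

A permutation of finitely many increments modifies only finitely many $X_n$. By the Hewitt--Savage law, an event which is insensitive to such modifications has probability $0$ or $1$. The next proposition contains Theorem \ref{main}-i). It also reduces algebraic recurrence to finding a single relation in each $S_N$.

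\begin{proposition}\label{zeroone}
Let $\mu$ be a generating measure on a countable group $G$. The following are equivalent:
\begin{itemize}
\item[a)] $(G,\mu)$ is AR;
\item[b)] almost surely $e\in S_N$ for all $N$;
\item[c)] $\P(\bigcap_NS_N\neq\emptyset)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Plainly a) implies c). Assume c). There is $g\in G$ such that $\{g\in\bigcap_NS_N\}$ has positive probability. As $S_N$ is non-increasing in $N$, the Hewitt--Savage law shows that this probability is $1$. Choose $k$ with $\P(X_k=g)>0$. Given $X_k=g$, the sequence $(X_{k+n})_{n\geq1}$ has the law of $(gX_n)_{n\geq1}$. Hence almost surely, for every $N$, there are $n_1,\dots,n_l\geq N$ such that $g=gX_{n_1}gX_{n_2}\cdots gX_{n_l}$. Cancelling the first factor and using $g\in S_N$, we get
\[
e=X_{n_1}\,g\,X_{n_2}\cdots g\,X_{n_l}\in S_N.
\]
This proves b).

Assume b) and fix $N$. Set $T_0=N$, and let $T_i$ be the first $n$ such that $e$ belongs to the semigroup generated by $\{X_m;\ T_{i-1}<m\leq n\}$. These stopping times are almost surely finite. For $i\geq1$, the minimality of $T_i$ gives a relation $e=uX_{T_i}v$ with $u,v\in S_N\cup\{e\}=S_N$. Thus $X_{T_i}^{-1}=vu\in S_N$, and $\zeta_{T_i+1}=X_{T_i}^{-1}X_{T_i+1}\in S_N$. By the strong Markov property, the variables $\zeta_{T_i+1}$ are independent with law $\mu$. Therefore $S_N$ contains the support of $\mu$, and $S_N=G$.
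\end{proof}

The following reductions are elementary, and we claim no novelty for them.

\begin{lemma}\label{reduction}
A countable group $G$ is AR in each of the following cases:
\begin{itemize}
\item[i)] $G$ has an AR subgroup $H$ of finite index;
\item[ii)] $G$ has a normal torsion subgroup $T$ such that $G/T$ is AR.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be admissible. In case i), the finite Markov chain $(HX_n)$ is irreducible, so the walk visits $H$ infinitely often. Its successive positions in $H$ form a random walk on $H$ with a generating step law. This law is symmetric, as one sees by reversing an excursion from $H$. Hence $e\in S_N$ for all $N$. In case ii), $S_N$ meets $T$ and so contains $e$. In both cases Proposition \ref{zeroone} applies.
\end{proof}

\subsection{Random isometries and random matrices}

The three results below are used only in Section \ref{proofiii}.

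\begin{theorem}[Maher and Tiozzo, Theorems 1.1 and 1.2 in \cite{MT}]\label{MT}
Let $G$ be a countable group with a non-elementary action on a hyperbolic space $(Y,d_Y)$, let $o\in Y$ and let $\mu$ be generating. Then $X_no$ converges almost surely to a point of $\partial Y$ whose law has no atom. Moreover, there is $\chi>0$ such that $\P(d_Y(o,X_no)\geq\chi n)\to1$.
\end{theorem}

A group of matrices over a local field is \textit{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. A matrix is \textit{proximal} if it has a unique eigenvalue of maximal absolute value, counted with multiplicity. The next statement is established in the proof of the Tits alternative.

\begin{theorem}[Tits, \cite{Tits}]\label{Tits}
Let $G$ be a finitely generated linear group which is not virtually solvable. There are a normal subgroup $H$ of finite index, a vector space $V$ of finite dimension at least $2$ over a local field, and a homomorphism $\pi:H\to\mathrm{GL}(V)$ whose image is strongly irreducible and contains a proximal element.
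\end{theorem}

We equip $V$ and $\wedge^2V$ with the standard norms attached to a basis: Euclidean or Hermitian in the Archimedean case, and the supremum norm otherwise.

\begin{theorem}[Furstenberg; Guivarc'h and Raugi \cite{GR}; see Chapters 4 and 10 of \cite{BQ}]\label{GR}
Let $Y_n$ be a product of $n$ independent elements of $\mathrm{GL}(V)$ with the same law, such that $\E\log(\|Y_1\|\vee\|Y_1^{-1}\|)<\infty$. Assume that the semigroup generated by the support of this law is strongly irreducible and contains a proximal element. There are $\chi_1>\chi_2$ such that, in probability,
\[
\tfrac1n\log\|Y_n\|\to\chi_1,\qquad \tfrac1n\log\|\wedge^2Y_n\|\to\chi_1+\chi_2,\qquad \tfrac1n\log\|Y_nv\|\to\chi_1,
\]
the last convergence being uniform over the unit vectors $v$.
\end{theorem}

\section{Solvable groups of finite Hirsch length}\label{solvable}

\subsection{Semigroups and cocycles}

Given a homomorphism $\lambda$ from $G$ to the multiplicative group $(0,\infty)$, a \textit{$\lambda$-cocycle} is a map $b:G\to\R$ such that
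\[
b(gh)=b(g)+\lambda(g)b(h)\quad\text{for all }g,h\in G.
\]
It satisfies $b(g^{-1})=-\lambda(g)^{-1}b(g)$. The first two lemmas are deterministic. Together they place a proper semigroup inside a half-space $\{b\geq0\}$.

\begin{lemma}\label{eigen}
Let $A$ be a normal subgroup of $G$ which is abelian, torsion-free and of finite rank. Assume that $[G,G]$ centralizes $A$. Let $S$ be a semigroup generating $G$ as a group, with $SA=G$ and $e\notin S$. There are homomorphisms $\lambda:G\to(0,\infty)$ and $\ell:A\to\R$ such that
\begin{equation}\label{ell}
\ell\neq0,\qquad \ell\geq0\text{ on }S\cap A,\qquad \ell(gag^{-1})=\lambda(g)\ell(a)\text{ for all }g\in G,\ a\in A.
\end{equation}
\end{lemma}

\begin{proof}
We view $A$ inside $V=A\otimes\R$, on which $G$ acts by conjugation through commuting linear maps. Since $SA=G$, for each $s\in S$ there is $s'\in S$ such that $ss'\in M:=S\cap A$. Let $C$ be the closed convex cone generated by $M$.

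For $m\in M$ and $k\geq1$, the element $sm^ks'=(sms^{-1})^kss'$ belongs to $M$. Dividing by $k$ in $V$ and letting $k\to\infty$, we get $sms^{-1}\in C$. As $SA=G$ and $A$ acts trivially, $C$ is $G$-invariant.

We have $C\neq V$. Otherwise the convex cone generated by $M$ would be dense, hence equal to $V$. A non-trivial non-negative combination of elements of $M$ would then vanish, and taking integer coefficients would give $e\in S$.

The span $W$ of $C$ is $V$. Indeed $B=A\cap W$ is normal in $G$. The image of $S$ in $G/B$ is a group, because $ss'\in B$, and it generates $G/B$. Hence $SB=G$, and so $A=MB\subset W$.

The dual cone $C^*\subset V^*$ is therefore non-zero, closed, $G$-invariant, and contains no line. Among its non-zero closed convex invariant subcones, choose one, $C'$, of minimal dimension. By the Perron--Frobenius theorem for cones, each $g\in G$ has an eigenvector in $C'$ with a positive eigenvalue. The intersection of $C'$ with the corresponding eigenspace is $G$-invariant, by commutativity. By minimality, $g$ acts on $C'$ as a positive scalar. Any non-zero $\ell\in C'$ satisfies (\ref{ell}).
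\end{proof}

\begin{lemma}\label{cocycle}
Let $G$ be amenable, let $A$ be a normal subgroup and let $S$ be a semigroup with $SA=G$. If the homomorphisms $\lambda$ and $\ell$ satisfy (\ref{ell}), then $\ell$ extends to a $\lambda$-cocycle on $G$ which is non-negative on $S$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of maps $f:G\to\R$ such that
\[
f(e)=0,\qquad f(ag)=\ell(a)+f(g),\qquad f(gs)\geq f(g)\qquad\text{for all }g\in G,\ a\in A,\ s\in S.
\]
It is convex and closed in $\R^G$. For any $g$, there are $a,a'\in A$ and $s,s'\in S$ with $g=as$ and $gs'=a'$. Every $f\in\mathcal K$ satisfies $\ell(a)\leq f(g)\leq\ell(a')$, so $\mathcal K$ is compact. Moreover $a^{-1}a'=ss'\in S\cap A$, so that $\ell(a)\leq\ell(a')$ for all such choices. It follows that
\[
f_0(g):=\sup\{\ell(a);\ a\in A,\ g\in aS\}
\]
is finite. From its definition, $f_0(ag)=\ell(a)+f_0(g)$ and $f_0(gs)\geq f_0(g)$. Thus $f_0-f_0(e)\in\mathcal K$, and $\mathcal K$ is not empty.

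For $h\in G$, set $T_hf(g)=\lambda(h)^{-1}\big(f(hg)-f(h)\big)$. Since $f(hag)=\lambda(h)\ell(a)+f(hg)$ for $f\in\mathcal K$, the continuous affine map $T_h$ preserves $\mathcal K$. One has $T_kT_h=T_{hk}$, and $T_e$ is the identity on $\mathcal K$. By amenability, these maps have a common fixed point $b\in\mathcal K$. The equations $T_hb=b$ say that $b$ is a $\lambda$-cocycle. Taking $g=e$ in the definition of $\mathcal K$ gives $b=\ell$ on $A$ and $b\geq0$ on $S$.
\end{proof}

\begin{lemma}\label{nococycle}
Let $G$ be finitely generated, let $\mu$ be admissible and fix $\lambda$. Almost surely, no non-zero $\lambda$-cocycle $b$ satisfies $b(X_n)\geq0$ for all large $n$.
\end{lemma}

\begin{proof}
A cocycle is determined by its values on a generating set, so the $\lambda$-cocycles form a finite-dimensional space. Those for which $b(X_n)\geq0$ eventually form a random convex cone $\mathcal C$. For a compact set $K$ of cocycles,
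\[
\{\mathcal C\cap K\neq\emptyset\}=\bigcup_N\bigcap_{N'\geq N}\{\exists b\in K:\ b(X_n)\geq0\text{ for }N\leq n\leq N'\}
\]
is measurable, and hence so is $\{\mathcal C\cap U\neq\emptyset\}$ for $U$ open. Applying the Hewitt--Savage law to a countable base of open sets, we see that the closure of $\mathcal C$ is almost surely a deterministic cone $\mathcal C_0$.

Suppose that $\mathcal C_0\neq\{0\}$, and pick $b\neq0$ in its relative interior. In finite dimension, a convex set contains the relative interior of its closure. Therefore $b\in\mathcal C$ almost surely, and $\P(b(X_n)<0)\to0$. Now $X_n^{-1}$ has the law of $X_n$, and $b(X_n^{-1})$ and $b(X_n)$ have opposite signs. Thus $\P(b(X_n)\neq0)\to0$. Since $b(X_n)=b(X_{n+1})=0$ implies $b(\zeta_{n+1})=0$, the cocycle $b$ vanishes on the support of $\mu$. It then vanishes on $G$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}-ii)}

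We show by induction on $h(G)$ that $G$ is AR. Finite generation passes to quotients and to subgroups of finite index. By Lemma \ref{reduction}, we may assume that $G$ is solvable and, after dividing by its largest normal torsion subgroup, that it has no non-trivial normal torsion subgroup. If $G$ is now trivial, there is nothing to prove. This covers the case $h(G)=0$.

Otherwise, the last non-trivial term $B$ of the derived series is abelian, torsion-free and of finite rank. By the Lie--Kolchin--Mal'cev theorem, a subgroup $H\supset B$ of finite index acts on $B\otimes\mathbb C$ by triangular matrices. The group $[H,H]$ fixes a non-zero vector of $B\otimes\mathbb C$, and hence a non-zero vector of $B\otimes\Q$. The centralizer $A$ of $[H,H]$ in $B$ is therefore a non-trivial normal subgroup of $H$. By Lemma \ref{reduction} again, we may assume that $G=H$.

Let $\mu$ be admissible. As $h(G/A)<h(G)$, the group $G/A$ is AR, so almost surely $S_NA=G$ for all $N$. On the event $\{e\notin S_N\}$, Lemmas \ref{eigen} and \ref{cocycle} provide a non-zero $\lambda$-cocycle which is non-negative on $S_N$. Here $\lambda$ is one of the finitely many characters of $G$ having an eigenvector in $(A\otimes\R)^*$. Lemma \ref{nococycle}, applied to each of them, gives $\P(e\notin S_N)=0$. We conclude by Proposition \ref{zeroone}. \qed

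\begin{example}
All polycyclic groups are AR, with no Liouville or moment assumption on the walk. So are the Baumslag--Solitar groups $BS(1,m)$.
\end{example}

\section{Hyperbolic and linear groups}\label{contracting}

\subsection{Contracting actions}

In this subsection, a countable group $G$ acts by Lipschitz maps on a metric space $(Z,d)$ of diameter at most $1$, and $\mu$ need not be symmetric. Denote by $\Lip(g,B)$ the Lipschitz constant of the restriction of $g$ to $B\subset Z$. The function $|g|:=\log(1\vee\Lip(g,Z))$ is subadditive. Let $B_r(x,y)$ be the union of the closed balls of radius $r$ centered at $x$ and $y$.

\begin{definition}\label{defcontract}
The measure $\mu$ is contracting on $Z$ if $\E|\zeta_1|<\infty$ and there are $\kappa>0$ and radii $r_n>0$ such that
\[
\sup_{x,y\in Z}\P\Big(\Lip\big(X_n,B_{r_n}(x,y)\big)>e^{-\kappa n}\Big)\underset{n\to\infty}{\longrightarrow}0.
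\]
\end{definition}

\begin{theorem}\label{thmcontract}
Assume that $\mu$ is contracting on $Z$. There are $\gamma,C>0$ such that for any $z\in Z$, almost surely for all large $N$, the set $S_Nz$ has diameter at most $2Ce^{-\gamma N}$ and upper box dimension at most $\frac{2\log N}{\gamma N}$. In particular, if $G$ acts non-trivially on $Z$, then $(G,\mu)$ is not AR.
\end{theorem}

No rate is required in Definition \ref{defcontract}. The next lemma shows that $X_n$ nevertheless contracts exponentially many small balls at once.

\begin{lemma}\label{manyballs}
Assume that $\mu$ is contracting. There are $\gamma,c>0$ and $\theta\in(0,1/2]$ for which the following holds with $\varepsilon=\gamma\theta/4$. Let $D_n$ be a finite subset of $Z$ which is a function of $(\zeta_i,i\leq\theta n)$ and $\zeta_{n+1}$, such that $\#D_n\leq e^{cn}$ beyond some deterministic rank. Then almost surely for all large $n$, the map $X_n$ is $e^{-\gamma n}$-Lipschitz on the closed $e^{-\varepsilon n}$-neighborhood of $D_n$.
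\end{lemma}

\begin{proof}
We may assume that $r_n\leq e^{-\kappa n}$. The variable $\frac1n\log\big(r_n\vee\Lip(X_n,B_{r_n}(x,y))\big)$ is at most $-\kappa$ outside an event whose probability tends to $0$ uniformly in $x,y$. It is always at most $\frac1n\sum_{i\leq n}|\zeta_i|$, which is uniformly integrable. Hence there are $k\geq1$, $r\in(0,1)$ and $\beta>0$ such that
\[
\varphi(g,x,y):=\log\big(r\vee\Lip(g,B_r(x,y))\big)\in[\log r,|g|]
\]
satisfies $\E\varphi(X_k,x,y)\leq-2\beta$ for all $x,y$. Choose $K>0$ with $\E[|X_k|1_{\{|X_k|>K\}}]\leq\beta$, and set
\[
\Lambda=1+\E|\zeta_1|,\qquad\gamma=\frac{\beta}{4k},\qquad\theta=\frac12\wedge\frac{\gamma}{2\Lambda}.
\]
Let $p=\lfloor(1-\theta)n/k\rfloor$, and cut $X_n$ into blocks starting from the right:
\[
X_n=X_{n-pk}\,h_p\cdots h_1,\qquad h_i=\zeta_{n-ik+1}\cdots\zeta_{n-(i-1)k}.
\]
The blocks are independent of each other and of $D_n$. Put $g_j=h_j\cdots h_1$, $g_0=e$, and for $x,y\in Z$ let $\varphi_i=\varphi(h_i,g_{i-1}x,g_{i-1}y)$.

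The variables $\varphi_i\wedge K$ are bounded, and their conditional means given $h_1,\dots,h_{i-1}$ are at most $-2\beta$. By the Azuma--Hoeffding inequality, there is $c>0$, independent of $n,x,y$, such that
\[
\P\Big(\exists j\leq p:\ \sum_{i\leq j}\varphi_i\wedge K>-2\beta j+\frac{\varepsilon n}3\Big)\leq ne^{-3cn}.
\]
We sum this bound over the at most $e^{2cn}$ pairs of points of $D_n$ and apply the Borel--Cantelli lemma.

The excess $\varphi_i-\varphi_i\wedge K$ is at most $|h_i|1_{\{|h_i|>K\}}$, whatever $x$ and $y$ are. The strong law of large numbers, applied for each residue of $n$ modulo $k$, shows that almost surely $\sum_{i\leq j}|h_i|1_{\{|h_i|>K\}}\leq\beta j+o(n)$, uniformly in $j\leq p$. Altogether, almost surely for all large $n$,
\begin{equation}\label{sumphi}
\sum_{i\leq j}\varphi_i\leq-\beta j+\frac{2\varepsilon n}3\quad\text{for all }j\leq p\text{ and all }x,y\in D_n.
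\end{equation}

Assume (\ref{sumphi}) and $e^{-\varepsilon n/3}\leq r$. Fix $x,y\in D_n$ and set $B=B_{e^{-\varepsilon n}}(x,y)$. We claim that $\Lip(g_j,B)\leq\exp\sum_{i\leq j}\varphi_i$ for all $j\leq p$. If this holds for $j-1$, then (\ref{sumphi}) gives $g_{j-1}B\subset B_r(g_{j-1}x,g_{j-1}y)$. The map $h_j$ is $e^{\varphi_j}$-Lipschitz on this last set, so the claim holds for $j$.

Finally, $|X_{n-pk}|\leq\Lambda(\theta n+k)$ for large $n$, by the law of large numbers. Since $\Lambda\theta\leq\gamma/2$, $\beta p\geq2\gamma n-\beta$ and $\varepsilon\leq\gamma/8$, we obtain for large $n$
\[
\log\Lip(X_n,B)\leq\Lambda(\theta n+k)-\beta p+\frac{2\varepsilon n}3\leq-\gamma n.
\]
Any two points of the neighborhood of $D_n$ lie in one of these sets $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcontract}]
A \textit{word} is a finite, possibly empty, sequence $w=(j_1,\dots,j_l)$ of positive integers, called letters. Set $X_w=X_{j_1}\cdots X_{j_l}$ and $\wt(w)=j_1+\dots+j_l$. If $\sum_{j\geq M}e^{-uj}\leq1/2$, the sum of $e^{-u\wt(w)}$ over the words with letters at least $M$ is at most $2$. Hence
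\begin{equation}\label{count}
\#\{w;\ \text{all letters of $w$ are at least $M$, and }\wt(w)\leq q\}\leq2e^{uq}.
\end{equation}
Take the constants of Lemma \ref{manyballs}, choose $N_0$ with $\sum_{j\geq N_0}e^{-cj}\leq1/2$, and define
\[
D_n=\{X_wz;\ \text{all letters of $w$ are at least $N_0$, and }\wt(w)\leq\theta n\}\cup\{\zeta_{n+1}z\}.
\]
Let $U_n$ be its closed $e^{-\varepsilon n}$-neighborhood. By (\ref{count}), $\#D_n\leq2e^{cn/2}+1$. Lemma \ref{manyballs} therefore gives an almost surely finite $n_1\geq N_0$ such that
\begin{equation}\label{lip}
\Lip(X_n,U_n)\leq e^{-\gamma n}\quad\text{for all }n\geq n_1.
\end{equation}
The remainder of the argument is pathwise. Since $z$ and $\zeta_{n+1}z$ belong to $D_n$, we have $d(X_nz,X_{n+1}z)\leq e^{-\gamma n}$ for $n\geq n_1$. With $C=1+(1-e^{-\gamma})^{-1}$, this and (\ref{lip}) yield
\begin{equation}\label{cauchy}
d(X_jx,X_{j'}z)\leq Ce^{-\gamma j'}\quad\text{for all }j\geq j'\geq n_1\text{ and }x\in U_j.
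\end{equation}

Let $q_n=\lfloor\theta n/2\rfloor$. Fix any $N\geq n_1$ such that $q_n\geq n_1$ and $Ce^{-\gamma q_n}\leq e^{-\varepsilon n}$ for all $n\geq N$. We show that every word $w$ with letters at least $N$ has the following two properties.
\begin{itemize}
\item[(A)] For every integer $q\geq n_1$, there is a word $v$ with letters at least $N\wedge q$ such that $\wt(v)\leq2q$ and $d(X_wz,X_vz)\leq Ce^{-\gamma q}$.
\item[(B)] $X_wz\in U_n$ for all $n\geq N$.
\end{itemize}
Property (A) with $q=q_n$ implies (B). By induction on the number of letters, it is enough to prove (A) for $w$ assuming (B) for all shorter words.

If $\wt(w)\leq q$, take $v=w$. Otherwise write $w=(i_1,\dots,i_l,j,w')$, where the prefix $u=(i_1,\dots,i_l)$ satisfies $\wt(u)\leq q<\wt(u)+j$. Set $j'=j\wedge q$ and $v=(i_1,\dots,i_l,j')$, so that $q\leq\wt(v)\leq2q$. By (B) for $w'$ and (\ref{cauchy}),
\[
d(X_jX_{w'}z,X_{j'}z)\leq Ce^{-\gamma j'}.
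\]
If $l\geq1$, then $q\geq N$ and so $j'\geq N$. For $1\leq m\leq l$, the words $(i_{m+1},\dots,i_l,j,w')$ and $(i_{m+1},\dots,i_l,j')$ are shorter than $w$ and have letters at least $N$. By (B), both send $z$ into $U_{i_m}$. We can thus apply (\ref{lip}) successively to $X_{i_l},\dots,X_{i_1}$, and obtain
\[
d(X_wz,X_vz)\leq Ce^{-\gamma(\wt(u)+j')}\leq Ce^{-\gamma q}.
\]
This proves (A).

By (B) and (\ref{cauchy}), every point of $S_Nz$ is within distance $Ce^{-\gamma N}$ of $X_Nz$. For large $N$, the bound (\ref{count}) holds with $M=N$ and $u=(\log N)/N$. By (A), for each $q\geq N$ the set $S_Nz$ is covered by at most $2\exp(2q(\log N)/N)$ balls of radius $Ce^{-\gamma q}$. The bound on the dimension follows. Lastly, if $S_N=G$ for all $N$, then $Gz$ has diameter $0$, so $z$ is fixed by $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}-iii)}\label{proofiii}

It is enough to find, in each case, a non-trivial action for which $\mu$ is contracting. We only assume here that $\mu$ is generating and has a finite first moment. The condition $\E|\zeta_1|<\infty$ is then automatic, by subadditivity.

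Let $Y$ be a hyperbolic space with base point $o$. The Gromov product $(x|y)=\frac12(d_Y(o,x)+d_Y(o,y)-d_Y(x,y))$ satisfies $(x|z)\geq(x|y)\wedge(y|z)-\delta$ for some $\delta\geq0$. Fix $\alpha>0$ with $e^{\alpha\delta}\leq2$. By Frink's chain construction \cite{Frink}, there is a metric $d$ on $Y$ such that
\begin{equation}\label{visual}
\tfrac14e^{-\alpha(x|y)}\leq d(x,y)\leq e^{-\alpha(x|y)}\quad\text{for }x\neq y.
\end{equation}
The completion of $(Y,d)$ is $Y\cup\partial Y$, and $d$ induces a visual metric on $\partial Y$.

\begin{lemma}\label{hyp}
If the action of $G$ on $Y$ is non-elementary, then $\mu$ is contracting on $(Y,d)$.
\end{lemma}

\begin{proof}
For $g\in G$ and $x,y\in Y$, a direct computation gives
\begin{equation}\label{gromov}
(gx|gy)=(x|y)+d_Y(o,go)-(g^{-1}o|x)-(g^{-1}o|y).
\end{equation}
In particular $g$ is $4e^{\alpha d_Y(o,go)}$-Lipschitz for $d$. Let $\chi$ be as in Theorem \ref{MT}, set $p_n=X_n^{-1}o$, and let $p_n'$ be an independent copy of $p_n$. For any $x$,
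\[
\P\big((p_n|x)>\chi n/4\big)^2\leq\P\big((p_n|p_n')>\chi n/4-\delta\big).
\]
The right-hand side tends to $0$. Indeed, $(p_n,p_n')$ is distributed as the positions at time $n$ of two independent walks driven by the law of $\zeta_1^{-1}$. By Theorem \ref{MT}, these walks converge to distinct boundary points, so their Gromov product remains bounded.

Choose $r_n$ so small that $0<d(x,x')\leq r_n$ implies $(x|x')>\chi n/4+\delta$. If $(p_n|x)\leq\chi n/4$, hyperbolicity gives $(p_n|x')\leq\chi n/4+\delta$ for all such $x'$. By (\ref{visual}) and (\ref{gromov}), with a probability tending to $1$ uniformly in $x$ and $y$,
\[
\Lip\big(X_n,B_{r_n}(x,y)\big)\leq4e^{-\alpha(\chi n/2-2\delta)}.\qedhere
\]
\end{proof}

The limit set of $S_N$ is the set of points of $\partial Y$ in the closure of $S_No$. Taking the closure changes neither the diameter nor the box dimension. We thus get the following answer to the second part of (Q3), valid in particular for all free groups of finite rank at least $2$.

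\begin{corollary}\label{limitset}
In the setting of Lemma \ref{hyp}, almost surely the limit set of $S_N$ has diameter $O(e^{-\gamma N})$ and upper box dimension $O((\log N)/N)$ as $N\to\infty$.
\end{corollary}

\begin{lemma}\label{lin}
If $G$ is linear and not virtually solvable, then $G$ has a non-trivial action on a metric space $Z$ on which $\mu$ is contracting.
\end{lemma}

\begin{proof}
Take $H$, $V$ and $\pi$ as in Theorem \ref{Tits}. On the projective space $\mathbf P(V)$, the distance between the lines spanned by unit vectors $v$ and $w$ is $\|v\wedge w\|$. A matrix $g$ multiplies it by at most
\begin{equation}\label{proj}
\frac{\|\wedge^2g\|}{\|gv\|\,\|gw\|}.
\end{equation}
Let $Z$ be the set of maps $f:G\to\mathbf P(V)$ such that $f(gh)=\pi(h)^{-1}f(g)$ for all $g\in G$ and $h\in H$. The group $G$ acts by $(gf)(x)=f(g^{-1}x)$. Evaluation at coset representatives $t_1,\dots,t_q$ identifies $Z$ with $\mathbf P(V)^q$, which we equip with the maximum metric. Each $g\in G$ permutes the coordinates and applies projective maps to them, so it is Lipschitz. An element $h\in H$ acts on the $i$th coordinate by $\pi_i(h)=\pi(t_i^{-1}ht_i)$. In particular the action is non-trivial.

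\textit{Step 1: the induced walk.} The variable $X_n$ has the law of $X_n'=\zeta_n\cdots\zeta_1$. Let $\tau_1<\tau_2<\cdots$ be the times $n\geq1$ at which $X_n'\in H$. Then $X'_{\tau_j}$ is a product of $j$ independent elements of $H$ with a common generating law. We have $\E\tau_1<\infty$, and by Wald's identity this law has a finite first moment. Since $\pi_i(H)=\pi(H)$, Theorem \ref{GR} applies to $Y_j=\pi_i(X'_{\tau_j})$.

Fix $0<\eta<(\chi_1-\chi_2)/3$. With a probability tending to $1$ uniformly in the unit vectors $v$ and $w$,
\[
\|Y_j\|\leq e^{(\chi_1+\eta)j},\qquad\|\wedge^2Y_j\|\leq e^{(\chi_1+\chi_2+\eta)j},\qquad\min(\|Y_jv\|,\|Y_jw\|)\geq e^{(\chi_1-\eta)j}.
\]
A line within distance $e^{-2\eta j}/4$ of the line of $v$ contains a unit vector $v'$ with $\|v-v'\|\leq e^{-2\eta j}/2$. On the above event, $\|Y_jv'\|\geq e^{(\chi_1-\eta)j}/2$, and the same holds near $w$. By (\ref{proj}), $Y_j$ is $4e^{-(\chi_1-\chi_2-3\eta)j}$-Lipschitz on the union of the two balls. Treating the $q$ coordinates in this way, we find $\kappa>0$ and $r_j>0$ such that
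\begin{equation}\label{induced}
\sup_{x,y\in Z}\P\Big(\Lip\big(X'_{\tau_j},B_{r_j}(x,y)\big)>e^{-\kappa j}\Big)\underset{j\to\infty}{\longrightarrow}0.
\end{equation}

\textit{Step 2: deterministic times.} Let $u\in(0,1/2)$ and $j=\lfloor(1-u)n/\E\tau_1\rfloor$. By the law of large numbers, with a probability tending to $1$, we have $(1-2u)n\leq\tau_j\leq n$ and $\sum_{\tau_j<i\leq n}|\zeta_i|\leq2u(1+\E|\zeta_1|)n$. Together with (\ref{induced}), this gives
\[
\Lip\big(X_n',B_{r_j}(x,y)\big)\leq\exp\big(2u(1+\E|\zeta_1|)n-\kappa j\big)
\]
with a probability tending to $1$ uniformly in $x,y$. For $u$ small enough, the right-hand side decreases exponentially in $n$.
\end{proof}

Theorem \ref{main}-iii) follows from Theorem \ref{thmcontract} and Lemmas \ref{hyp} and \ref{lin}.

\begin{proof}[Proof of Corollary \ref{alternative}]
In view of Theorem \ref{main}, we only need to check that $h(G)<\infty$ when $G$ is virtually solvable. In that case, a subgroup $H$ of finite index is triangular over a finite extension $F'$ of $F$. Its unipotent elements form a nilpotent normal subgroup $U$, and $H/U$ is a finitely generated abelian group. In positive characteristic $U$ is a torsion group, and over a number field $h(U)\leq d^2[F':\Q]$.
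\end{proof}

\section{The wreath product $\Z\wr\Z$}\label{wreath}

We represent $G=\Z\wr\Z$ as the set of pairs $(P,k)\in\Z[t,t^{-1}]\times\Z$, with the product
\[
(P,k)(P',k')=(P+t^kP',k+k').
\]
Write $X_n=(P_n,k_n)$. The simple random walk is driven by the uniform law on the \textit{lamp moves} $(\pm1,0)$ and the \textit{base moves} $(0,\pm1)$. Theorem \ref{main}-iv) is the combination of Propositions \ref{srw} and \ref{liouville}.

\subsection{The simple random walk}

\begin{proposition}\label{srw}
The simple random walk on $\Z\wr\Z$ is AR.
\end{proposition}

Fix $N$ and consider the additive semigroup $M=\{P;\ (P,0)\in S_N\}$. By Proposition \ref{zeroone}, it suffices to show that $0\in M$ almost surely. Since $(k_n)$ is recurrent, $S_N$ contains two elements $s_\pm=(Q_\pm,\pm1)$. Choose $L\geq1$ such that $Q_+$ and $Q_-$ are supported in the degrees $[-L,L]$. A Laurent polynomial is called \textit{wide} if its highest degree is at least $L$ and its lowest degree is at most $-L$. Its sign at $\infty$ is that of its highest coefficient, and its sign at $0$ is that of its lowest one.

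\begin{lemma}\label{signs}
Almost surely, $M$ contains two wide polynomials of the form $P$ and $P+1$. Moreover, almost surely for every $\lambda\in[0,\infty]$, it contains a wide polynomial which is positive at $\lambda$ and one which is negative at $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal Z=\{n\geq N;\ k_n=0\}$. Given the sequence $(k_n)$, the coefficient of $t^x$ in $P_n$ is a sum of independent fair signs, whose number tends to infinity with $n$. For fixed $x\geq1$, the probability that the coefficients of $t^x$ and $t^{-x}$ are both non-zero at the $i$th time in $\mathcal Z$ therefore tends to $1$. So almost surely, for every $x$, this happens at infinitely many times in $\mathcal Z$. By the strong Markov property, some of these times are followed by the step $(1,0)$. The choice $x=L$ gives the pair $P$, $P+1$.

\textit{The cases $\lambda=\infty$ and $\lambda=0$.} For each possible value of $L$, we can select times in $\mathcal Z$ at which $P_n$ is wide and the highest degrees are strictly increasing, by a rule depending only on $(k_n)$ and on the supports of the $P_n$. Reversing the signs of all the lamp moves made at a given site preserves the law of the walk, the sequence $(k_n)$ and these supports. The highest coefficients of the selected polynomials thus have independent fair signs, and both signs occur. The lowest coefficients are treated in the same way.

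\textit{The case $\lambda\in(0,\infty)$.} We may ignore wideness. Indeed if $P\in M$, $P(\lambda)\neq0$ and $P_*\in M$ is wide, then for a large integer $K$ the polynomial $KP+P_*\in M$ is wide and has the sign of $P$ at $\lambda$. Along the visits of $(k_n)$ to $0$, the sequence $P_n(1)$ is a non-degenerate symmetric random walk on $\Z$. This settles $\lambda=1$. By the symmetry $t\mapsto t^{-1}$, it remains to treat all $\lambda\geq\rho$, for a fixed rational $\rho>1$.

For $h\geq1$, let $\tau_h$ be the first time that $k_n=h$. Write $P_{\tau_h}=\sum_{i\geq1}a_{h,i}t^{h-i}$ and $W_h=\sum_{i\geq1}|a_{h,i}|\rho^{-i}$. Before $\tau_h$, the base makes on average at most $2i$ stays at the site $h-i$, and each stay contains on average one lamp move. Hence $\E W_h\leq\sum_{i\geq1}2i\rho^{-i}$. By Fatou's lemma, almost surely there is an integer $w$ such that $W_h\leq w$ for infinitely many $h$. By the conditional Borel--Cantelli lemma, for every $K$ and each choice of sign, infinitely many of these times $\tau_h$ are followed by $K$ steps $(\pm1,0)$. For such an $h\geq N$, we have $X_{\tau_h+K}\,s_-^h=(P,0)$ with
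\[
P=P_{\tau_h}\pm Kt^h+Q_-\cdot(t+\dots+t^h)\in M.
\]
For every $\lambda\geq\rho$,
\[
|\lambda^{-h}P(\lambda)\mp K|\leq w+|Q_-(\lambda)|\frac{\lambda}{\lambda-1}.
\]
Taking $K$ larger than the right-hand side gives both signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{srw}]
We work on the event of Lemma \ref{signs}. To a wide polynomial $P=\sum_{m=l}^rp_mt^m$ with $p_lp_r\neq0$, we associate the binary form $F(x,y)=\sum_mp_mx^{m-l}y^{r-m}$. On the segment $\Delta=\{x,y\geq0,\ x+y=1\}$, the sign of $F(x,y)$ is that of $P$ at $x/y\in[0,\infty]$. By compactness, there is a finite family of wide polynomials $R_i\in M$, with forms $F_i$ of degrees $d_i$, such that at each point of $\Delta$ some $F_i$ is positive and some $F_i$ is negative.

We include the pair $P$, $P+1$ in this family. Their forms have no common zero in $\mathbb C^2\setminus\{0\}$, so their resultant is non-zero. Consequently, for $D$ large,
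\begin{equation}\label{span}
\text{every real form of degree $D$ equals $\textstyle\sum_iu_iF_i$ for some real forms $u_i$ of degree $D-d_i$.}
\end{equation}
Applying this to $(x+y)^D$, we get polynomials $v_i$ with $\sum_iv_iF_i=1$ on $\Delta$.

\textit{Step 1: a positive relation.} Denote by $f^+$ and $f^-$ the positive and negative parts of a function $f$ on $\Delta$, and put $T=\sum_iF_i$. The functions
\[
\psi_i=1+\frac{T^-F_i^+}{\sum_j(F_j^+)^2}+\frac{T^+F_i^-}{\sum_j(F_j^-)^2}
\]
are continuous and at least $1$, and $\sum_i\psi_iF_i=T+T^--T^+=0$. Let $\tilde q_i$ be polynomials uniformly close to $\psi_i$ on $\Delta$, and set $q_i=\tilde q_i-v_i\sum_j\tilde q_jF_j$. Then $\sum_iq_iF_i=0$ on $\Delta$, and $q_i>0$ on $\Delta$ if the approximation is good enough.

P\'olya's theorem (Theorem 56 in \cite{HLP}) states that a form which is positive on $\Delta$ has only positive coefficients once it is multiplied by a large power of $x+y$. Thus for $D$ large, each $q_i$ agrees on $\Delta$ with a form of degree $D-d_i$ whose coefficients are all positive. By homogeneity, these forms satisfy $\sum_iq_iF_i=0$ identically. Adding a large multiple of this relation, we can take all the coefficients of the $u_i$ in (\ref{span}) non-negative.

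Take $D=2h$, and identify the forms of degree $D$ with the space $V_h$ of real Laurent polynomials supported in $[-h,h]$. We have shown that the finite family of those $t^jR_i$ which belong to $V_h$ generates $V_h$ as a convex cone.

\textit{Step 2: back to the semigroup.} Suppose that $t^jR_i\in V_h$. As $R_i$ is wide, $|j|+L\leq h$. If $j\geq0$, then for every integer $K\geq1$,
\[
s_+^j\,(R_i,0)^K\,s_-^j=(Kt^jR_i+c_j,0),\qquad\text{where }c_j=(Q_++tQ_-)\sum_{0\leq m<j}t^m\in V_h.
\]
If $j<0$, exchanging $s_+$ and $s_-$ gives in the same way $Kt^jR_i+c_j\in M$, with $c_j\in V_h$ independent of $K$.

A finite family generates $V_h$ as a convex cone if and only if no non-zero linear form is non-negative on it. This is an open condition. Hence for large $K$, the vectors $t^jR_i+c_j/K$ still generate $V_h$ as a convex cone. A non-trivial non-negative combination of the elements $Kt^jR_i+c_j$ of $M$ therefore vanishes. Taking integer coefficients, we get $0\in M$.
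\end{proof}

\subsection{A Liouville walk which is not algebraically recurrent}

\begin{proposition}\label{liouville}
There is an admissible Liouville measure on $\Z\wr\Z$, with finite entropy, which is not AR.
\end{proposition}

\begin{proof}
For any $\lambda>0$, the set $\{(P,k);\ P(\lambda)>0\}$ is a semigroup which does not contain $e$. We construct a walk which eventually stays in one of these semigroups.

The map $\sigma\mapsto\lambda(\sigma)=1+\sum_{j\geq1}(1+\sigma_j)3^{-j}$ is a homeomorphism from the space of sign sequences $\sigma=(\sigma_j)_{j\geq1}$ onto a Cantor set $E\subset[1,2]$. Set $R_0=1$. Given $R_0,\dots,R_{j-1}$, let $B_j=\max_{i<j}\max_E|R_i|$, and choose $R_j\in\Z[t]$ such that
\begin{equation}\label{Rj}
\sigma_jR_j(\lambda(\sigma))\geq j^3\,4^{j^3}B_j\quad\text{for all }\sigma.
\end{equation}
To do so, approximate the continuous function $\lambda(\sigma)\mapsto\sigma_j$ within $1/2$ on $E$ by a polynomial with rational coefficients, and multiply by a suitable large integer.

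A step of the walk is sampled as follows. Draw a \textit{level} $J$ with $\P(J\geq j)=1/(j+1)$ for $j\geq0$. If $J=0$, make a step of the simple random walk. If $J=j\geq1$, make the step $(\pm R_j,0)$ with a fair sign. The resulting measure $\mu$ is admissible, and its entropy is finite because $\P(J=j)=O(j^{-2})$.

\textit{The walk is Liouville.} This is a classical argument, see Section 6 of \cite{KV}. The sequence $(k_n)$ is a lazy simple random walk on $\Z$. From any starting point, the walk therefore visits the abelian subgroup $A=\{k=0\}$ infinitely often. By optional stopping, the restriction to $A$ of a bounded harmonic function is harmonic for the induced walk on $A$. It is constant by the Choquet--Deny theorem. By optional stopping again, the function is constant on $G$.

\textit{The walk is not AR.} Let $J_n^*$ be the largest level among the first $n$ steps. We have $\P(J_n^*<n^{1/3})\leq\big(1-(n^{1/3}+2)^{-1}\big)^n$, which is summable in $n$. The probability that the first two steps of level at least $j$ both have level $j$ is $(j+2)^{-2}$, which is summable in $j$. By the Borel--Cantelli lemma, almost surely for all large $n$, we have $n\leq(J_n^*)^3$ and exactly one of the first $n$ steps has level $J_n^*$.

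Let $\sigma_j$ be the sign of the first step of level $j$, and set $\lambda=\lambda(\sigma)$. Consider $n$ as above and $j=J_n^*$. The number $P_n(\lambda)$ is the sum over $i\leq n$ of $\lambda^{k_{i-1}}$ times the value at $\lambda$ of the polynomial part of $\zeta_i$. Here $2^{-n}\leq\lambda^{k_{i-1}}\leq2^n$. By (\ref{Rj}), the single step of level $j$ contributes at least $2^{-n}n4^nB_j=n2^nB_j$. Each of the other $n-1$ steps contributes at most $2^nB_j$ in absolute value. Thus $P_n(\lambda)>0$ for all large $n$, and $e\notin S_N$ for all large $N$.
\end{proof}

\begin{remark}
The converse of Lemma \ref{reduction}-i) is false. The group $\Z\wr\Z$ has index $2$ in $G'=\Z[t,t^{-1}]\rtimes(\Z\times\{\pm1\})$, where $-1$ acts by $P\mapsto-P$. By Theorem \ref{main}-ii) applied to $\Z\times\{\pm1\}$, for any admissible measure on $G'$ the semigroup $S_N$ contains an element above $(0,-1)$. Such an element has order $2$, so $e\in S_N$. Hence $G'$ is AR, while $\Z\wr\Z$ is not. In particular, the class of AR groups is not closed under quasi-isometry.
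\end{remark}

\end{document}
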